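\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Jac}{Jac}

\title{Sampling unital quantum channels\\ and the volume of the Birkhoff spectrahedron}
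\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the volume of the set of unital quantum channels on $n\times n$ matrices up to a factor $1+O(n^{-2})$. This is the quantum analogue of the Canfield--McKay formula for the Birkhoff polytope. The maximum entropy Gaussian approximation turns out to be too small by a factor $e^{1/6}$, or $e^{1/12}$ for the real Birkhoff spectrahedron. We also prove that the usual way of generating a random unital channel, operator Sinkhorn scaling of a Wishart matrix, is within $O(n^{-2})$ of the uniform distribution in total variation, although it is never exactly uniform. Both results rest on a closed formula for the weights which remove the bias of this sampler. A rejection step based on these weights lowers the error to $e^{-cn^3}$ and needs a bounded expected number of trials.

\medskip\noindent
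\textbf{MSC-2020 classification:} 52A38, 60B20, 81P47
\end{abstract}

\section{Introduction}

Let $\F$ be $\R$ or $\mathbb{C}$, and let $\cB_n$ be the set of positive semidefinite matrices on $\F^n\otimes\F^n$ whose two partial traces are both the identity. For $\F=\mathbb{C}$ these are the Choi matrices of the unital (or bistochastic) quantum channels. After division by $n$, they are also the bipartite states with maximally mixed marginals. The diagonal matrices in $\cB_n$ form the Birkhoff polytope of doubly stochastic matrices, and $\cB_n$ is called the \emph{Birkhoff spectrahedron}~\cite{DLR}. We want to know how large this convex body is and how to draw a point from it uniformly.

Unital channels model noise which never decreases entropy, and their geometry is much richer than that of the Birkhoff polytope~\cite{LS,MW}. For the polytope, the asymptotic volume was found by Canfield and McKay~\cite{CM}. It is $e^{1/3}$ times the value predicted by the maximum entropy Gaussian approximation of Barvinok and Hartigan~\cite{BH}. Cappellini, Sommers, Bruzda and \.Zyczkowski~\cite{CSBZ} studied the measures which Sinkhorn scaling induces on the polytope, and pointed to the quantum version of the problem.

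If only one partial trace is prescribed, both questions are easy, because normalizing that partial trace of a Wishart matrix gives an exactly uniform channel~\cite{BCSZ,KNPPZ}. With two partial traces one normalizes them alternately~\cite{AS}, \cite[Appendix~F]{KNPPZ}. As far as we know, the law of the output has not been determined, and no asymptotic formula for $\vol(\cB_n)$ has been given. Exact calculations are available for qubit channels~\cite{LA}. Estimates of volume radii such as those in~\cite{SWZ} control only the $n^4$-th root of a volume. Do\u{g}an, Leake and Ravichandran~\cite{DLR} proved that the Gaussian approximation is asymptotically exact for a real spectrahedron of $N\times N$ matrices cut out by $\ell$ equations, provided that $\ell^3\log N=o(N)$. This covers the $k$-partite analogue of $\cB_n$ for $k\ge7$. For $\cB_n$ itself $\ell$ is of order $N$, so the hypothesis is far from true.

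We will see that the conclusion fails as well. In the complex case, Theorem~\ref{thm:main} says that the Hilbert--Schmidt volume is
\begin{equation}\label{eq:intro}
\vol(\cB_n)=(2\pi)^{n^2(n^2-1)/2}\Bigl(\prod_{j=1}^{n^2-1}j!\Bigr)
\Bigl(\frac{e}{n^3}\Bigr)^{n^4}\Bigl(\frac{n^4}{2\pi}\Bigr)^{n^2-\frac12}
\exp\Bigl(\frac16+O(n^{-2})\Bigr),
\end{equation}
where everything before the last factor is the Gaussian approximation. The theorem also covers the real case, and it shows that alternating normalization is within $O(n^{-2})$ of uniform in total variation.

Every positive definite matrix on $\F^n\otimes\F^n$ can be scaled to a point of $\cB_n$ (Proposition~\ref{prop:bijection}). There is no formula for the scaling, but there is one for its inverse, and we compute the Jacobian of the inverse exactly (Theorem~\ref{thm:jacobian}). This produces a weight $K$ which converts scaled Wishart matrices to uniform samples, and it expresses $\vol(\cB_n)$ as a product of gamma functions times the mean of $K$ (Proposition~\ref{prop:weights}). We then show that the bias which $K$ corrects is nearly constant.

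Several ingredients are due to others. Operator Sinkhorn scaling was introduced by Gurvits~\cite{Gurvits}, and the scaling of Gaussian data is analyzed in much greater generality in~\cite{FORW}. The technique of computing the Jacobian of the inverse of a normalizing map, and then reweighting with the help of an auxiliary density on the group, is used by Cantarella and Schumacher~\cite{CS} to sample closed polygons. It is a finite-dimensional form of the Faddeev--Popov method. Our contributions are the weights for channels and the estimates which lead from them to~\eqref{eq:intro} and to the bounds in total variation.

\section{Scaling and Unscaling Choi Matrices}

Put $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\mathbb{C}$. In the real case ``unitary'' means orthogonal. Let $H_k$ be the space of self-adjoint $k\times k$ matrices with the inner product $\ip{U,V}=\tr(UV)$. Let $H_k^0$ be its traceless subspace and $\cP_k$ its cone of positive definite matrices. All volumes come from this inner product. We write $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, both for matrices and for linear maps of Euclidean spaces.

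We have $\dim H_k=kp_k$, where $p_k=1+\beta(k-1)/2$. The map $X\mapsto gXg^*$ of $H_k$ has determinant $\lvert\det g\rvert^{2p_k}$ in absolute value. For $M\in\cP_k$ and $x>p_k-1$,
\begin{equation}\label{eq:gamma}
\int_{\cP_k}(\det X)^{x-p_k}e^{-\ip{M,X}}\,dX=\frac{\Gamma_k(x)}{(\det M)^x},
\qquad
\Gamma_k(x)=(2\pi)^{\beta k(k-1)/4}\prod_{j=0}^{k-1}\Gamma\Bigl(x-\frac{\beta j}2\Bigr);
\end{equation}
see~\cite[Chapter~VII]{FK}. We fix $n\ge2$ and abbreviate
\[
N=n^2,\qquad m=\dim H_n^0=np_n-1,\qquad s=np_N,\qquad D=ns=\dim H_N .
\]
In the complex case $m=n^2-1$, $s=n^3$ and $D=n^4$. In the real case each is about half as large.

\begin{definition}
For $X\in H_N$, define $\Phi_X\colon H_n\to H_n$ by $\ip{V,\Phi_X(U)}=\ip{U\otimes V,X}$. The same equation with $U,V\in H_n^0$ defines the \emph{traceless part} $\Psi_X\colon H_n^0\to H_n^0$.
\end{definition}

The partial traces of $X$ are $\Phi_X(I)$ and $\Phi_X^*(I)$, so
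\[
\cB=\cB_n=\{J\succeq0 \mid \Phi_J(I)=\Phi_J^*(I)=I\}.
\]
Up to a transposition of its argument, $\Phi_J$ is the channel with Choi matrix $J$. For $J\in\cB$ it preserves traces and agrees with $\Psi_J$ on $H_n^0$. The set $\cB$ is a convex body in the affine space $I/n+T$, where $T$ consists of the matrices whose partial traces vanish. The orthogonal complement
\[
T^\perp=\{U\otimes I+I\otimes V\mid U,V\in H_n\}
\]
has dimension $2m+1$. We denote the uniform probability measure on $\cB$ by $P$. It is carried by the relative interior $\cB^\circ=\cB\cap\cP_N$.

\begin{definition}
Let $\cA=\{A\in\cP_n\mid\tr A=n\}$. The \emph{unscaling map} $\sigma\colon\cA\times\cP_n\times\cB^\circ\to\cP_N$ is
\[
\sigma(A,B,J)=gJg,\qquad\text{where } g=A^{1/2}\otimes B^{1/2}.
\]
\end{definition}

The next statement is the operator Sinkhorn theorem~\cite{Gurvits,GP}. We include the short proof.

\begin{proposition}\label{prop:bijection}
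The map $\sigma$ is a bijection. If $Z=\sigma(A,B,J)$, then
\begin{equation}\label{eq:scaling}
B=\Phi_Z(A^{-1})\quad\text{and}\quad A=\Phi_Z^*(B^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $Z\in\cP_N$. The partial traces of $g^{-1}Zg^{-1}$ are $B^{-1/2}\Phi_Z(A^{-1})B^{-1/2}$ and $A^{-1/2}\Phi_Z^*(B^{-1})A^{-1/2}$. So this matrix lies in $\cB^\circ$ exactly when~\eqref{eq:scaling} holds. It therefore suffices to show that $\Theta(X)=\Phi_Z^*(\Phi_Z(X)^{-1})^{-1}$ has a fixed point $X=A^{-1}$ in $\cP_n$, unique up to a scalar.

Since $Z$ is positive definite, $\Phi_Z$ and $\Phi_Z^*$ send nonzero positive semidefinite matrices to positive definite ones. Brouwer's theorem, applied to $\Theta/\tr\Theta$ on the positive semidefinite matrices of trace one, gives $X\in\cP_n$ with $\Phi_Z^*(\Phi_Z(X)^{-1})=\lambda X^{-1}$. Pairing with $X$ shows that $\lambda=1$. If $X'$ is another fixed point, take the least $t$ with $X'\preceq tX$. Were $X'\ne tX$, strict positivity would give $X'=\Theta(X')\prec\Theta(tX)=tX$, contradicting the choice of $t$.
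\end{proof}

\begin{definition}\label{def:wishart}
Let $Z$ be the Wishart matrix with density $s^De^{-s\tr Z}/\Gamma_N(p_N)$ on $\cP_N$, and put $(A,B,J)=\sigma^{-1}(Z)$. We write $\mu$ for the law of $(A,J)$. The law $Q$ of $J$ is the \emph{Sinkhorn measure}.
\end{definition}

From now on $\E$ and $\Prob$ refer to this random matrix. Concretely, $Z=GG^*/s$, where $G$ is an $N\times(2p_N/\beta)$ matrix over $\F$ with density proportional to $\exp(-\norm{G}_2^2)$.

Alternating normalization of the two partial traces converges geometrically~\cite{GP}, to a matrix $J'=(h_1\otimes h_2)Z(h_1\otimes h_2)^*\in\cB$ with $h_1,h_2$ invertible. By polar decomposition and Proposition~\ref{prop:bijection}, $J'$ is conjugate to $J$ by a product $u\otimes v$ of unitaries. The laws of $J$ and $J'$ are both invariant under such conjugations, so they coincide. Thus $Q$ is also the law produced by the usual algorithm.

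\section{Calculating the Jacobian}

To compare $Q$ with $P$ we need to know how $\sigma$ distorts volume.

\begin{theorem}\label{thm:jacobian}
The map $\sigma$ is a diffeomorphism, and its Jacobian is
\[
\Jac\sigma(A,B,J)=n^{-m-1/2}\,(\det A\,\det B)^{s-p_n}\,\det(I-\Psi_J^*\Psi_J)>0 .
\]
\end{theorem}

The three arguments appear in separate factors, which will let us integrate out $B$ in closed form. We split the differential of $\sigma$ into pieces and first find the determinants of two of them.

\begin{lemma}\label{lem:detL}
The map $H_n^0\times H_n\to T^\perp$ which sends $(\dot A,\dot B)$ to
\begin{equation}\label{eq:L}
L=A^{-1/2}\dot AA^{-1/2}\otimes I+I\otimes B^{-1/2}\dot BB^{-1/2}
\end{equation}
multiplies volumes by $n^{m+1/2}(\det A\,\det B)^{-p_n}$.
\end{lemma}

\begin{proof}
The map is block triangular for the orthogonal decomposition $T^\perp=(H_n^0\otimes I)\oplus(I\otimes H_n)$. Tensoring with $I$ multiplies lengths by $\sqrt n$, which accounts for the power of $n$. The block for $\dot B$ contributes $(\det B)^{-p_n}$. The block for $\dot A$ is the compression of $M(U)=A^{-1/2}UA^{-1/2}$ to the orthogonal complement of the unit vector $e=I/\sqrt n$. By Cramer's rule its determinant is
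\[
\det M\cdot\ip{e,M^{-1}e}=(\det A)^{-p_n}\,\frac{\tr A}n=(\det A)^{-p_n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:detH}
For $J\in\cB^\circ$ and $L\in T^\perp$, let $\mathcal H(L)$ be the orthogonal projection of $\frac12(LJ+JL)$ to $T^\perp$. Then $\mathcal H$ is positive definite and $\det\mathcal H=n^{-2m-1}\det(I-\Psi_J^*\Psi_J)$.
\end{lemma}

\begin{proof}
The operator $\mathcal H$ is self-adjoint, with quadratic form $\tr(LJL)$. This is positive for $L\neq0$. Use the isometric coordinates $L=tI/n+(U\otimes I+I\otimes V)/\sqrt n$, with $t\in\R$ and $U,V\in H_n^0$. Both partial traces of $J$ are $I$, so
\[
\tr(L^2J)=\frac1n\Bigl(t^2+\norm U_2^2+\norm V_2^2+2\ip{V,\Psi_JU}\Bigr).
\]
Hence $n\mathcal H$ is the direct sum of $1$ and $\left(\begin{smallmatrix}I&\Psi_J^*\\ \Psi_J&I\end{smallmatrix}\right)$, and the determinant follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
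Let $a=A^{1/2}$, $b=B^{1/2}$ and $\xi=g^{-1}\dot g=a^{-1}\dot a\otimes I+I\otimes b^{-1}\dot b$. Differentiating $\sigma=gJg$ gives
\[
\dot\sigma=g\,(\dot J+\xi J+J\xi^*)\,g .
\]
From $\dot A=a\dot a+\dot aa$ and its counterpart for $B$, we see that $\xi+\xi^*$ is the matrix $L$ of~\eqref{eq:L}. So $\xi=L/2+\Omega$, where $\Omega=\Omega_1\otimes I+I\otimes\Omega_2$ with $\Omega_1,\Omega_2$ skew-adjoint. Therefore
\[
g^{-1}\dot\sigma g^{-1}=\dot J+[\Omega,J]+\tfrac12(LJ+JL).
\]
Conjugation by $e^{t\Omega}$ preserves $\cB$, so $[\Omega,J]\in T$. The right-hand side is thus a block triangular function of $\dot J\in T$ and $(\dot A,\dot B)$, with values in $T\oplus T^\perp$. One diagonal block is the identity of $T$. The other is the composition of the maps in Lemmas~\ref{lem:detL} and~\ref{lem:detH}. Finally, $X\mapsto gXg$ has determinant $(\det g)^{2p_N}=(\det A\,\det B)^s$.

The product of these determinants is the stated formula. It is positive, so the smooth bijection $\sigma$ is a diffeomorphism.
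\end{proof}

\subsection{Reweighted sampling}

Let $\omega$ be the probability measure on $\cA$ with density proportional to $(\det A)^{s-p_n}$. We define
\begin{equation}\label{eq:K}
K(A,J)=\frac{(\det\Phi_J(A))^s}{\det(I-\Psi_J^*\Psi_J)},\qquad
V_n=n^{m+1-D}\,\frac{\Gamma(D)\,\Gamma_N(p_N)}{\Gamma_n(s)^2},\qquad
\kappa=\frac{\vol(\cB)}{V_n}.
\end{equation}

\begin{proposition}\label{prop:weights}
We have $K\,d\mu=\kappa\,d(\omega\times P)$. In particular, $\vol(\cB)=V_n\,\E K$.
\end{proposition}

\begin{proof}
Pull back the density of $Z$ by $\sigma$, noting that $\tr Z=\ip{B,\Phi_J(A)}$. By~\eqref{eq:gamma}, the integral over $B$ is
\[
\int_{\cP_n}(\det B)^{s-p_n}e^{-s\ip{B,\Phi_J(A)}}\,dB=\Gamma_n(s)\,s^{-D}(\det\Phi_J(A))^{-s}.
\]
So Theorem~\ref{thm:jacobian} gives
\[
K\,d\mu=n^{-m-1/2}\,\frac{\Gamma_n(s)}{\Gamma_N(p_N)}\,(\det A)^{s-p_n}\,dA\,dJ .
\]
It remains to normalize $\omega$. Substitute $X=tA$ with $A\in\cA$ in~\eqref{eq:gamma}, so that $dX=\sqrt n\,t^m\,dt\,dA$. The result is
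\[
\Gamma_n(s)=n^{1/2-D}\,\Gamma(D)\int_{\cA}(\det A)^{s-p_n}\,dA .
\]
Together, the last two displays say that $K\,d\mu=V_n^{-1}\,d\omega\,dJ$.
\end{proof}

The strong law of large numbers now gives a consistent Monte Carlo method in every dimension.

\begin{corollary}
If $f$ is integrable on $\cB$ and $(A_j,J_j)$ are independent samples from $\mu$, then almost surely
\[
\lim_{k\to\infty}\frac{\sum_{j\le k}f(J_j)\,K(A_j,J_j)}{\sum_{j\le k}K(A_j,J_j)}=\int_\cB f\,dP .
\]
\end{corollary}

We record two variances for later use. In any orthonormal basis, the diagonal entries of $GG^*$ are independent gamma variables $\gamma_i$ of shape $p_N$. So if $L\in H_N$ has eigenvalues $\lambda_i$, then
\begin{equation}\label{eq:linear}
\ip{L,Z-I/n}=\frac1s\sum_i\lambda_i(\gamma_i-p_N),\qquad \Var\ip{L,Z}=\frac{\norm L_2^2}D .
\end{equation}
Reshaping $G$ shows that $W=\Phi_Z(I)$ is a Wishart matrix with density proportional to $(\det W)^{s-p_n}e^{-s\tr W}$. Hence $nW/\tr W$ has law $\omega$ and is independent of $\tr W$. By~\eqref{eq:linear}, the traceless part of $W$ has mean squared norm $m/s$, and $\E(\tr W/n)^2=1+1/D$. It follows that
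\begin{equation}\label{eq:omega}
\int\norm{A-I}_2^2\,d\omega=\frac ms\cdot\frac D{D+1}.
\end{equation}
Unitary conjugation preserves $\omega$ and acts irreducibly on $H_n^0$. So under $\omega$, the matrix $A-I$ has mean zero and scalar covariance.

This already shows that $Q\ne P$ for every $n$. Indeed, for fixed $n$ and $J\to I/n$,
\[
\frac{dQ}{dP}(J)=\kappa\int\frac{d\omega}{K}
=\kappa\Bigl(1-\frac{D+2}{2(D+1)}\norm{\Psi_J}_2^2+O(\norm{\Psi_J}_2^3)\Bigr).
\]

\section{The Limit of Large Dimension}

The Gaussian approximation of~\cite{BH,DLR} to $\vol(\cB)$ is
\[
V_n^{\mathrm{Gauss}}=\Gamma_N(p_N)\Bigl(\frac es\Bigr)^D\Bigl(\frac D{2\pi}\Bigr)^{m+1/2}.
\]
The last factor is the peak density of a Gaussian with the same covariance as the projection of $Z$ to $T^\perp$. The rest is the reciprocal of the constant value which the density of $Z$ takes on $\cB$.

\begin{theorem}\label{thm:main}
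For $\beta\in\{1,2\}$ and $n\to\infty$,
\begin{equation}\label{eq:main}
\vol(\cB_n)=V_n^{\mathrm{Gauss}}\exp\Bigl(\frac\beta{12}+\frac{2-\beta}{4n}+O(n^{-2})\Bigr).
\end{equation}
Moreover, the total variation distance between the Sinkhorn measure $Q$ and the uniform measure $P$ is $O(n^{-2})$.
\end{theorem}

For $\beta=2$, formula~\eqref{eq:main} is~\eqref{eq:intro}. Throughout this section $n$ is large, and $C,c$ denote positive absolute constants which may change from line to line. We put
\begin{equation}\label{eq:tau}
\tau=\frac{m^2}D=\frac\beta2+\frac{2-\beta}n+O(n^{-2}).
\end{equation}
Our main task is to show that $\kappa=e^{\tau/2}(1+O(n^{-2}))$. We first dispose of the gamma functions.

\begin{lemma}\label{lem:stirling}
$V_n=V_n^{\mathrm{Gauss}}\exp\bigl(-\frac\beta6-\frac{2-\beta}{4n}+O(n^{-2})\bigr)$.
\end{lemma}

\begin{proof}
Uniformly for $0\le x\le n$, Stirling's formula gives
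\[
\log\Gamma(s-x)=(s-x-\tfrac12)\log s-s+\tfrac12\log2\pi+\frac{x^2+x+1/6}{2s}+O(n^{-3}).
\]
Summing over $x=\beta j/2$ for $0\le j<n$, we obtain
\[
\log\Gamma_n(s)=D\log s-D+\frac{m+1}2\log\frac{2\pi}s+\frac\beta{12}+\frac{2-\beta}{8n}+O(n^{-2}).
\]
Insert this and $\log\Gamma(D)=(D-\frac12)\log D-D+\frac12\log2\pi+O(1/D)$ in~\eqref{eq:K}, and use $D=ns$.
\end{proof}

\subsection{Scaling a typical Wishart matrix}

For a constant $C_1$ which is fixed in the next lemma, let
\[
\cA'=\{A\in\cA\mid\norm{A-I}\le C_1/n\},\qquad
\cB'=\{J\in\cB^\circ\mid\norm{\Psi_J}\le C_1/n\}.
\]
Since $m<n^2$, we have $\norm{\Psi_J}_2\le C_1$ on $\cB'$.

Bernstein's inequality~\cite[Section~2.8]{Vershynin}, applied to~\eqref{eq:linear}, says that for $L\in H_N$ and $t>0$,
\begin{equation}\label{eq:bernstein}
\Prob\Bigl(\lvert\ip{L,Z-I/n}\rvert>C\Bigl(\frac{\sqrt t\,\norm L_2}{n^2}+\frac{t\,\norm L}{n^3}\Bigr)\Bigr)\le2e^{-t}.
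\end{equation}
We will combine it with nets. The unit sphere of $\R^k$ has a subset of at most $9^k$ points on which every linear or quadratic form attains at least half of its maximal modulus~\cite[Sections~4.2 and~4.4]{Vershynin}.

\begin{lemma}\label{lem:typical}
There are a constant $C_1$ and an event $\cE$ with $\Prob(\cE)\ge1-Ce^{-n}$ on which $A\in\cA'$, $\norm{B-I}\le C_1/n$ and $J\in\cB'$. Moreover, $\omega(\cA')\ge1-Ce^{-n}$.
\end{lemma}

\begin{proof}
Write $\Phi_Z(U)=(\tr U/n)I+R(U)$, where $R=\Phi_{Z-I/n}$. Let $\cE$ be the event that
\begin{align}
\norm Z&\le C/n,\label{eq:W1}\\
\lvert\ip{V,R(U)}\rvert&\le C\norm U_2\norm V_2/n&&\text{for all }U,V\in H_n,\label{eq:W2}\\
\norm{R(I)},\ \norm{R^*(I)}&\le C/n,\label{eq:W3}\\
\lvert\ip{yy^*,R(xx^*)}\rvert&\le Cn^{-3/2}&&\text{for all unit }x,y\in\F^n.\label{eq:W4}
\end{align}
To estimate its probability, use~\eqref{eq:bernstein} and a union bound over nets. For~\eqref{eq:W1} and~\eqref{eq:W2}, take $L=zz^*$ and $L=U\otimes V$, with $t$ a large multiple of $n^2$. For~\eqref{eq:W3} and~\eqref{eq:W4}, take $L=I\otimes yy^*$, $xx^*\otimes I$ and $xx^*\otimes yy^*$, with $t$ a large multiple of $n$. This gives $\Prob(\cE)\ge1-Ce^{-n}$. The claim about $\omega$ follows from~\eqref{eq:W3}, since $\omega$ is the law of $nW/\tr W$ for $W=I+R(I)$.

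Assume now that $\cE$ holds. Diagonalizing $U$ and using~\eqref{eq:W4}, we find
\[
\norm{R(U)},\ \norm{R^*(U)}\le\varepsilon\,\frac{\tr\lvert U\rvert}n\le\varepsilon\norm U,\qquad\text{where }\varepsilon=Cn^{-1/2}.
\]
Put $\theta=\tr(B^{-1})/n$. By~\eqref{eq:scaling}, $A-\theta I=R^*(B^{-1})$, which has norm at most $\varepsilon\theta$. Since $\tr A=n$, we have $\lvert1-\theta\rvert\le\norm{A-\theta I}$. Hence $\theta\le2$ and $\norm{A-I}\le2\norm{A-\theta I}\le4\varepsilon$. Next, $B=\Phi_Z(I)+\Phi_Z(A^{-1}-I)$ shows that
\[
\norm{B-I}\le C/n+C\norm{A-I},
\]
which is also small. We can therefore improve the first estimate:
\[
\norm{A-I}\le2\norm{R^*(I)}+2\norm{R^*(B^{-1}-I)}\le C/n+C\varepsilon\norm{A-I}.
\]
So $\norm{A-I}$ and $\norm{B-I}$ are at most $C/n$.

Finally, let $U,V\in H_n^0$ be unit vectors, and put $U'=A^{-1/2}UA^{-1/2}$ and $V'=B^{-1/2}VB^{-1/2}$. Then $\lvert\tr U'\rvert=\lvert\ip{U,A^{-1}-I}\rvert\le Cn^{-1/2}$, and similarly for $V'$. By~\eqref{eq:W2},
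\[
\lvert\ip{V,\Psi_JU}\rvert=\lvert\ip{V',\Phi_Z(U')}\rvert\le\frac{\lvert\tr U'\rvert\,\lvert\tr V'\rvert}n+\frac Cn\le\frac{C_1}n .\qedhere
\]
\end{proof}

The scaling matrices are within $O(1/n)$ of the identity, so they change $\norm{\Psi}_2^2$ by at most $O(1/n)$. We need to gain another factor of $n$.

\begin{lemma}\label{lem:purity}
$\E\bigl[\,\mathbf 1_{\cB'}(J)\,\bigl\lvert\norm{\Psi_J}_2^2-\tau\bigr\rvert\,\bigr]\le Cn^{-2}$.
\end{lemma}

\begin{proof}
The integrand is bounded, so it suffices to integrate over $\cE$. Let $\Pi$ be the orthogonal projection of $H_N$ onto $H_n\otimes H_n$. For $\beta=2$ it is the identity. For $\beta=1$ its kernel is spanned by products of two antisymmetric matrices. In both cases $\Pi$ commutes with $X\mapsto gXg$.

Write $\tilde Z=\Pi Z$, $A^{-1}=I+S_1$ and $B^{-1}=I+S_2$. Let $F_1$ and $F_2$ be the partial traces of $\tilde Z^2$ which act on the first and second factor. On $\cE$ we have $\norm{S_i}\le C/n$ and $\norm{\tilde Z}_2\le n\norm Z\le C$. Expanding to first order in $S_1,S_2$ gives
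\begin{equation}\label{eq:expand}
\begin{aligned}
1+\norm{\Psi_J}_2^2=\norm{\Pi J}_2^2&=\tr\bigl((\tilde Z\,(A^{-1}\otimes B^{-1}))^2\bigr)\\
&=\norm{\tilde Z}_2^2+2\ip{S_1,F_1}+2\ip{S_2,F_2}+O(n^{-2}).
\end{aligned}
\end{equation}
By~\eqref{eq:linear}, $\E\norm{\tilde Z}_2^2=1+(m+1)^2/D=1+\tau+O(n^{-2})$. By unitary invariance, $\E F_i$ is $I/n$ times this number.

Now we bound the fluctuations. For $L\in H_N$, the gradient of $G\mapsto\tr(L\tilde Z^2)$ has norm at most $4\norm G\,\norm{L\tilde Z}_2/s$. The Gaussian Poincar\'e inequality gives
\[
\Var\tr(L\tilde Z^2)\le\frac Cs\,\E\bigl[\norm Z\,\norm{L\tilde Z}_2^2\bigr].
\]
Integrating the tail bound used for~\eqref{eq:W1} shows that $\E\norm Z^3\le Cn^{-3}$. Take first $L=I$. Then take $L=U_j\otimes I$ or $L=I\otimes U_j$ and sum over an orthonormal basis $(U_j)$ of $H_n$, for which $\sum_jU_j^2=p_nI$. We obtain
\[
\Var\norm{\tilde Z}_2^2\le Cn^{-4},\qquad\E\norm{F_i-\E F_i}_2^2\le Cn^{-3}.
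\]
On $\cE$ we have $\norm{S_i}_2\le Cn^{-1/2}$, so the terms $\ip{S_i,F_i-\E F_i}$ contribute $O(n^{-2})$ in mean absolute value.

The terms that remain in~\eqref{eq:expand} are $\ip{S_i,\E F_i}=O(\lvert\tr S_i\rvert/n)$. On $\cE$, expanding the inverses gives
\[
\tr S_1=n-\tr A+O(1/n)=O(1/n),\qquad\tr S_2=n-\tr B+O(1/n).
\]
By~\eqref{eq:scaling} and~\eqref{eq:W3},
\[
\tr B=\ip{I+R^*(I),I+S_1}=\tr Z+\tr S_1+\ip{R^*(I),S_1}=\tr Z+O(1/n).
\]
Finally, $\E\lvert\tr Z-n\rvert\le\sqrt{N/D}\le C/n$ by~\eqref{eq:linear}. So these terms contribute $O(n^{-2})$ as well.
\end{proof}

\subsection{Integrating out the scaling matrix}

Define $w(J)=\int_{\cA'}K(A,J)^{-1}\,d\omega(A)$ for $J\in\cB'$, and $w(J)=0$ otherwise.

\begin{lemma}\label{lem:orbit}
On $\cA'\times\cB'$ we have $K\ge c$. Uniformly for $J\in\cB'$,
\[
w(J)=\exp\bigl(-\tfrac12\norm{\Psi_J}_2^2\bigr)\,(1+O(n^{-2})).
\]
\end{lemma}

\begin{proof}
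Fix $J\in\cB'$ and write $\Psi=\Psi_J$ and $Y=A-I$. For $A\in\cA'$ we have $\norm Y_2\le Cn^{-1/2}$ and $\norm{\Psi Y}_2\le Cn^{-3/2}$. Since $\Phi_J(A)=I+\Psi Y$ and $\Psi Y$ is traceless, Taylor's formula gives
\[
(\det\Phi_J(A))^{-s}=e^{q+\rho},\qquad q=\frac s2\norm{\Psi Y}_2^2\le C,\qquad\lvert\rho\rvert\le s\norm{\Psi Y}_2^2\,\norm{\Psi Y}\le C\norm{\Psi Y}.
\]
In particular $K\ge e^{-q-\rho}\ge c$.

Let $\E'$ and $\Var'$ refer to $\omega$ conditioned on $\cA'$. This measure is unitarily invariant, so $Y$ again has mean zero and scalar covariance. Since $\norm{Y}_2\le n$ on all of $\cA$, the conditioning changes~\eqref{eq:omega} by an exponentially small amount. Hence
\[
\E'q=\tfrac12\norm\Psi_2^2+O(n^{-4}).
\]
On the convex set $\cA'$, the Hessian of $-(s-p_n)\log\det A$ is at least $(s-p_n)/\norm A^2\ge s/2$. By the Bakry--\'Emery criterion~\cite[Chapters~4 and~5]{BGL}, for smooth $f$ and $L\in H_n^0$ we have
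\[
\Var'f\le\frac2s\,\E'\norm{\nabla f}_2^2,\qquad\E'e^{\ip{L,Y}}\le e^{\norm L_2^2/s}.
\]
The first inequality gives $\Var'q\le2s\,\E'\norm{\Psi^*\Psi Y}_2^2\le Cn^{-2}$. The second shows that, for each unit vector $x$, the variable $\ip{xx^*,\Psi Y}$ is subgaussian with variance parameter $Cn^{-5}$. Taking the maximum over a net of $9^{2n}$ vectors gives $\E'\norm{\Psi Y}\le Cn^{-2}$. Since $q$ and $\rho$ are bounded,
\[
\E'e^{q+\rho}=e^{\E'q}\bigl(1+O(\Var'q+\E'\lvert\rho\rvert)\bigr)=\exp\bigl(\tfrac12\norm\Psi_2^2\bigr)(1+O(n^{-2})).
\]
To obtain $w(J)$, multiply by $\omega(\cA')$ and by
\[
\det(I-\Psi^*\Psi)=\exp\bigl(-\norm\Psi_2^2+O(m\norm\Psi^4)\bigr)=\exp\bigl(-\norm\Psi_2^2+O(n^{-2})\bigr).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:typical} and~\ref{lem:orbit} give a first bound on the volume:
\begin{equation}\label{eq:kappa}
\kappa=\E K\ge c .
\end{equation}

\subsection{The tails of the uniform measure}

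So far we have only examined channels which are typical for $Q$. The weight $K$ is unbounded, so $P$ could still put much of its mass on channels which the sampler rarely produces. We now exclude this. Let $\cC$ be the set of $J\in\cB^\circ$ for which $\Psi=\Psi_J$ satisfies
\begin{equation}\label{eq:crude}
\norm\Psi\le0.1\quad\text{and}\quad\norm\Psi_2^2\le1.05 .
\end{equation}

\begin{lemma}\label{lem:tails}
We have $K\le3$ on $\cA\times\cC$, and $P(\cB\setminus\cC)\le e^{-cn^3}$.
\end{lemma}

\begin{proof}
The positive matrix $\Phi_J(A)$ has trace $n$, so its determinant is at most $1$. Using $-\log(1-x)\le x/0.99$ for $0\le x\le0.01$, we get $K\le e^{1.05/0.99}<3$ on $\cA\times\cC$.

Next we show that the traceless part $\Psi_Z$ of the \emph{unscaled} Wishart matrix satisfies~\eqref{eq:crude} with probability at least $1-e^{-cn^3}$. For the first condition, apply~\eqref{eq:bernstein} with $t=cn^3$ to $L=U\otimes V$, over nets of total size $e^{Cn^2}$. For the second, note that
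\[
\norm{\Psi_Z}_2^2\le\norm Z_2^2-(\tr Z/n)^2 .
\]
By~\eqref{eq:bernstein} with $L=I$, we have $(\tr Z/n)^2\ge0.98$ with the required probability. By~\eqref{eq:linear}, $\E\norm Z_2^2=2$. So $(s\norm Z_2)^{1/2}$ has mean at most $2^{1/4}\sqrt s$. This quantity is the Schatten $4$-norm of $G$, which is $1$-Lipschitz. Gaussian concentration now gives $\Prob(\norm Z_2^2>2.03)\le e^{-cs}$, as required.

To transfer this bound to $P$, consider the ball
\[
\mathcal L=\{L\in T^\perp\mid\norm{L-I/s}_2\le1/s\}.
\]
It has dimension $2m+1$, so $\vol(\mathcal L)\ge e^{-Cn^2\log n}$. Each $L\in\mathcal L$ is positive semidefinite with $s\tr L\le2N$. For $J\in\cB^\circ$ we therefore have $J+L\in\cP_N$, and also $\Psi_{J+L}=\Psi_J$. Let $f_0=(s/e)^D/\Gamma_N(p_N)$ be the density of $Z$ on $\cB$. The density at $J+L$ is at least $e^{-2N}f_0$, and $(J,L)\mapsto J+L$ is an isometry. Hence
\[
e^{-cn^3}\ge\Prob\bigl(\Psi_Z\text{ violates \eqref{eq:crude}}\bigr)\ge e^{-2N}\vol(\mathcal L)\,f_0\vol(\cB)\,P(\cB\setminus\cC).
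\]
By~\eqref{eq:kappa} and Lemma~\ref{lem:stirling}, $f_0\vol(\cB)\ge c\,(D/2\pi)^{m+1/2}\ge1$. Since $n^2\log n=o(n^3)$, the lemma follows.
\end{proof}

All the estimates are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\ge0$ be a bounded measurable function on $\cB$. By Proposition~\ref{prop:weights}, Lemma~\ref{lem:tails} and~\eqref{eq:kappa},
\[
\int f\,dP=\frac1\kappa\,\E\bigl[K\,\mathbf 1_\cC(J)f(J)\bigr]+\int_{\cB\setminus\cC}f\,dP\le C\,\E f(J)+e^{-cn^3}\sup f .
\]
Thus Lemmas~\ref{lem:typical} and~\ref{lem:purity} carry over to the uniform measure:
\begin{equation}\label{eq:transfer}
P(\cB\setminus\cB')\le Ce^{-n},\qquad\int_{\cB'}\bigl\lvert\norm{\Psi_J}_2^2-\tau\bigr\rvert\,dP\le Cn^{-2}.
\end{equation}
With Lemma~\ref{lem:orbit}, this yields
\begin{equation}\label{eq:w}
\int\lvert w-e^{-\tau/2}\rvert\,dP\le Cn^{-2}.
\end{equation}
On the other hand, Proposition~\ref{prop:weights} and Lemma~\ref{lem:typical} give
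\[
\kappa\int w\,dP=\mu(\cA'\times\cB')=1-O(e^{-n}).
\]
Therefore $\kappa=e^{\tau/2}(1+O(n^{-2}))$. Formula~\eqref{eq:main} follows from $\vol(\cB)=\kappa V_n$, \eqref{eq:tau} and Lemma~\ref{lem:stirling}.

For any measurable $S\subset\cB$, we have $Q(S)\ge\mu(\cA'\times(S\cap\cB'))=\kappa\int_Sw\,dP$. By~\eqref{eq:w} and our estimate for $\kappa$,
\[
P(S)-Q(S)\le\int\lvert1-\kappa w\rvert\,dP\le Cn^{-2}.
\]
The supremum of the left-hand side over $S$ is the total variation distance.
\end{proof}

Since $K$ is explicit and almost always at most $3$, nearly all of the remaining bias can be removed by rejection.

\begin{corollary}\label{cor:rejection}
Draw $(A,J)$ from $\mu$, accept $J$ with probability $\min\{1,K(A,J)/3\}$, and repeat until a sample is accepted. For large $n$, the output is within $e^{-cn^3}$ of $P$ in total variation. The acceptance probability tends to $e^{\beta/4}/3$.
\end{corollary}

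\begin{proof}
Put $h=\min\{1,3/K\}$. By Proposition~\ref{prop:weights},
\[
\min\{1,K/3\}\,d\mu=\frac\kappa3\,h\,d(\omega\times P).
\]
We have $h\le1$ everywhere and $h=1$ on $\cA\times\cC$. So the density of the output with respect to $P$ is at least $1$ on $\cC$, and the distance is at most $P(\cB\setminus\cC)$. The total mass of the measure above is $\kappa/3+o(1)$, and $\kappa\to e^{\beta/4}$.
\end{proof}

\section{The Case of One Qubit}

For $\beta=2$ and $n=2$ the volume can be found directly, which lets us see how the formulas behave in the smallest case. The map $J\mapsto\Psi_J$ identifies $\cB_2$ isometrically with the set of real $3\times3$ matrices whose signed singular values $\lambda$ lie in a regular tetrahedron $\Delta$ inscribed in $[-1,1]^3$. In singular value coordinates, and with the Laguerre form of Selberg's integral, we get
\[
\vol(\cB_2)=\frac{2\pi^4}3\int_\Delta\prod_{i<j}\lvert\lambda_i^2-\lambda_j^2\rvert\,d\lambda=\frac{2\pi^4}3\cdot\frac4{315}\approx0.825 .
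\]
The Gaussian approximation is about $0.614$, and the factor $e^{1/6}$ raises it to about $0.726$. Since $V_2=143\pi^4/30720$, the mean weight is $\E K=16384/9009\approx1.82$. Its limit for large $n$ is $\sqrt e\approx1.65$.

\section{Conclusion}

We have found the asymptotic volume of the real and complex Birkhoff spectrahedra, and shown that scaled Wishart matrices are asymptotically uniform on them. So any statement which holds with high probability for the usual random unital channels also holds for uniformly random ones. For instance, \eqref{eq:transfer} shows that with high probability all nontrivial singular values of a uniformly random unital channel are $O(1/n)$.

Some questions remain. We have not proved that the rate $n^{-2}$ in total variation is optimal, although Lemma~\ref{lem:orbit} suggests that it is. It would be useful to have a volume formula for marginals which are not maximally mixed, as one has for transportation polytopes. One may also ask about unital channels with a bounded number of Kraus operators. There the number of constraints is proportional to the number of parameters, and the set of channels is no longer convex, so Lemma~\ref{lem:tails} would need a different proof.

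\end{document}
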